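\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bm}{\mathfrak{b}_-}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\jet}{\mathcal{J}_\infty}
\newcommand{\vac}{|0\rangle}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Modules over the principal equivariant affine $\mathcal{W}$-algebra and the big cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

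\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Simon's vertex-algebraic version of the fundamental local equivalence. It states that, at generic level, the integrable modules over the principal equivariant affine $\cW$-algebra of $G$ form a category equivalent to that of representations of the Langlands dual group. Simon established it for tori and for adjoint groups of types A and D. Our argument applies to tori and to all simple groups. We restrict modules to the big cell, where Kashiwara's lemma describes them, and we separate the resulting pieces by their conformal weights.
\end{abstract}

\tableofcontents

\section*{Introduction}

We classify the integrable modules over the principal equivariant affine $\cW$-algebra of a torus or of a simple group. The method is to measure the poles of a family of commuting fields. The dominant weights of the Langlands dual group appear as the possible orders of these poles.

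Let $G$ be a connected reductive group over $\C$, with Lie algebra $\g$, maximal torus $T$ and Langlands dual group $\check G$. The vertex algebra $\cD_G^\kappa$ of chiral differential operators on $G$ carries two commuting families of currents. Drinfeld--Sokolov reduction with respect to the first gives Arakawa's equivariant $\cW$-algebra
$$
\cW_G^\kappa=H^*_{DS}(\cD_G^\kappa).
$$
The second family survives. We write $\cW_G^\kappa\mathrm{-Mod}^{\jet G}$ for the category of modules on which the resulting action of $\g[[t]]$ integrates to the jet group. These modules are not required to be graded or finitely generated. For a cocharacter $\gamma$, let $\gamma\cdot\cD_G^\kappa$ be the spectral flow of $\cD_G^\kappa$ along the first family. We prove:

\begin{introtheorem}[Theorems \ref{thm torus} and \ref{thm simple}]
\label{thm main}
Assume that $G$ is a torus and $\kappa$ is nondegenerate, or that $G$ is simple and $\kappa$ is irrational. For $\gamma\in X_*(T)_+$, the cohomology $H^*_{DS}(\gamma\cdot\cD_G^\kappa)$ is concentrated in degree $2\rho(\gamma)$. The modules
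$$
M_\gamma=H^{2\rho(\gamma)}_{DS}(\gamma\cdot\cD_G^\kappa),\qquad \gamma\in X_*(T)_+,
$$
are simple and pairwise non-isomorphic, and the objects of $\cW_G^\kappa\mathrm{-Mod}^{\jet G}$ are exactly their direct sums. Consequently there is an equivalence of abelian categories
$$
\cW_G^\kappa\mathrm{-Mod}^{\jet G}\simeq\check G\mathrm{-Mod}
$$
taking $M_\gamma$ to the simple $\check G$-module of highest weight $\gamma$.
\end{introtheorem}

The statement and the construction of the $M_\gamma$ are due to Simon \cite{Sim25}, who conjectured the equivalence for every reductive group. He proved that the $M_\gamma$ are simple, and he proved the equivalence for tori and for adjoint groups of types A and D. For the latter groups he transports the category to one over $V^\ell(\g)\otimes L_1(\g)$, by convolution with shifted algebras of chiral differential operators. This requires their existence \cite{Mor22}, a uniqueness theorem resting on the Knop conjecture \cite{Los09}, the coset realization of $\cW$-algebras with its branching rules \cite{ACL19,CN23}, and Arakawa--Frenkel duality \cite{AF19}. The coset realization also underlies the recent work \cite{CDN26} on tensor categories of modules over simply laced $\cW$-algebras. We use none of these results, and no result of \cite{Sim25}. What we need about $\cW_G^\kappa$ is its simplicity and its Peter--Weyl decomposition (see Theorem \ref{thm known}).

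The statement is modelled on the fundamental local equivalence of Gaitsgory and Lurie. In that setting, Whittaker sheaves on the affine Grassmannian are built from strata indexed by dominant cocharacters \cite{FGV01}, and at irrational level the strata do not interact \cite{Gai08}. Raskin's affine Skryabin theorem \cite{Ras21} relates Whittaker categories to $\cW$-algebras. We take this picture as a guide, without relying on these theorems.

Our starting point is that $\cW_G^\kappa$ contains the functions on $G/N$, whose fields commute, and that one can find the strata directly from these fields. Filter a module by the order of their poles, modulo nilpotent operators. On each step, invert the leading coefficient of a function whose nonvanishing locus is the big cell. The result is a module over the chiral differential operators on the opposite Borel subgroup, and Kashiwara's lemma shows that it is a sum of spectral flows of the vacuum. Finally, the cocharacters compatible with a given class of conformal weights lie on a sphere. Each of them is therefore singled out by a linear form, and this splits the filtration.

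Several of the tools are borrowed. Restriction to the big cell is the mechanism behind Wakimoto modules \cite{FF90}. It appears for chiral differential operators on $G$ in \cite{DL26}, and related free field realizations of the chiral universal centralizer are given in \cite{BN22,Fur23}. Lemma \ref{lem N} is essentially the computation of \cite[\S3.1]{AF19}. Lemma \ref{lem Kashiwara} is a special case, proved here directly, of the chiral Kashiwara lemma (compare \cite{AG02,Che10}). Localization of positively graded modules goes back to \cite{MSV99,Bor01}, and it is used in \cite{ADS26} to detect and classify modules over other BRST reductions. Our modules have no lower bound on their weights, and the mode that we invert depends on the stratum.

In Section \ref{sec cell} we embed $\cW_G^\kappa$ in the chiral differential operators on a Borel subgroup. Section \ref{sec torus} describes the relevant modules over the latter, which settles the case of a torus. Section \ref{sec loc} constructs the localization, and Section \ref{sec simple} treats simple groups.

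\section{Conventions and notations}

From now on $G$ is a torus and $\kappa$ is nondegenerate, or $G$ is simple and $\kappa=k(\,,)$, where $(\,,)$ is the normalized invariant form and $k\in\C\setminus\Q$. We abbreviate
$$
\cD_G=\cD_G^\kappa,\qquad \cW=\cW_G^\kappa,\qquad \cC=\cW_G^\kappa\mathrm{-Mod}^{\jet G}.
$$
A field is written $a(z)=\sum_n a_{(n)}z^{-n-1}=\sum_j a_{[j]}z^j$.

\subsection{Reductive groups}
\label{sec groups}

Fix opposite Borel subgroups $B=TN$ and $B_-=N_-T$, and let $\bm=\mathrm{Lie}(B_-)$. Let $e_\alpha$ be the positive root vectors, $e_i=e_{\alpha_i}$ the simple ones, and $\rho$, $\check\rho$ the half-sums of the positive roots and coroots. A function $f$ on $G$ or $B_-$ has \emph{$T$-weight} $\mu$ if $f(gt)=\mu(t)f(g)$. For $\mu\in X^*(T)$, let $e^\mu$ be the corresponding character of $B_-$. We identify $\cO(N_-)$ with the functions on $B_-$ of $T$-weight zero.

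Set
$$
R=\cO(G/N)=\bigoplus_{\lambda\in X^*(T)_+}R_\lambda ,
$$
where $R_\lambda$ is the part of $T$-weight $\lambda$. Under left translations, $R_\lambda$ is the simple module $V_\lambda^*=V_{\lambda^*}$. Let $\Delta_\lambda\in R_\lambda$ be the function whose restriction to $B_-$ is $e^\lambda$. If $\lambda$ is regular dominant, then $R_\lambda$ embeds $G/B$ in a projective space, and the big cell $X=B_-N$ is the locus where $\Delta_\lambda\neq0$. Hence $R[\Delta_\lambda^{-1}]=\cO(B_-)$, and the ratios $u/\Delta_\lambda$ with $u\in R_\lambda$ generate $\cO(N_-)$.

\subsection{Chiral differential operators}

Let $H$ be a connected affine algebraic group with a level. The vertex algebra $\cD_H$ of \cite{AG02,GMS01} contains $\cO(\jet H)$ and two commuting families of currents $x^L$ and $x^R$, for $x\in\mathrm{Lie}(H)$. They satisfy
\begin{equation}
\label{eq Leibniz}
[x^L_{(n)},f(z)]=z^n(x_Lf)(z),\qquad [x^R_{(n)},f(z)]=z^n(x_Rf)(z),
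\end{equation}
where $x_L$ and $x_R$ differentiate $f(he^{\tau x})$ and $f(e^{-\tau x}h)$ at $\tau=0$. As a module over either family, $\cD_H$ is induced from $\cO(\jet H)$. For $H=G$, the currents $x^L$ have level $\kappa$, and the currents $x^R$ have level $\kappa^*=-\kappa_\g-\kappa$, with $\kappa_\g$ the Killing form. We denote by
$$
\cB=\cD_{B_-}
$$
the algebra whose currents $x^R$ have level $\kappa^*|_{\bm}$.

The algebra $\cD_H$ is graded by the \emph{degree}, which is $0$ on functions and $1$ on currents. It is filtered by the \emph{order}, which counts the currents, and the associated graded algebra is the domain $\cO(\jet T^*H)$. We use the following three facts.
\begin{itemize}
\item[(D1)] A $\cD_H$-module is a smooth module over the currents $x^R$, together with commuting fields $f(z)$ that satisfy \eqref{eq Leibniz} and depend on $f\in\cO(H)$ as a unital algebra morphism \cite[Proposition 6.2]{AG02}.
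\item[(D2)] If $f$ is a function and $n\geq0$, then $f_{(n)}$ lowers both the degree and the order. By the commutator formula, every mode of $f$ is therefore locally ad-nilpotent on modes. So if $V\subset\cD_H$ is a vertex subalgebra and $S$ is a set of modes of functions in $V$, then in any $V$-module the vectors on which each member of $S$ is nilpotent form a submodule.
\item[(D3)] If $n\geq 0$, then $f_{(-n-1)}$ induces multiplication by $\partial^nf/n!$ on the associated graded algebra. It is thus injective when $f$ is not constant, and $f_{(-1)}$ is bijective when $f$ is a unit.
\end{itemize}
A module over the currents $x^R$ is \emph{integrable} if the action of $\mathrm{Lie}(H)[[t]]$ integrates to $\jet H$. This means that the zero modes integrate to $H$, and that each vector is killed by all long enough products of positive modes.

For $\gamma\in X_*(T)$, the spectral flow $\gamma\cdot P$ of a $\cD_G$-module $P$ is its twist by Li's operator $\Delta(-\gamma^L,z)$ \cite{Li97}. It leaves the fields $x^R(z)$ unchanged and makes the substitutions
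\begin{equation}
\label{eq flow}
f(z)\mapsto z^{-\pair{\mu}{\gamma}}f(z),\qquad e_\alpha^L(z)\mapsto z^{-\pair{\alpha}{\gamma}}e_\alpha^L(z),
\end{equation}
for $f$ of $T$-weight $\mu$. By (D1), the same rule for $x^R(z)$ and $f(z)$ defines $\gamma\cdot P$ for a $\cB$-module $P$. We put
$$
\cF_\gamma=\gamma\cdot\cB .
$$
By (D2) and (D3), for a function $f$ of $T$-weight $\mu$,
\begin{equation}
\label{eq poles}
\begin{gathered}
f_{[j]}\text{ is locally nilpotent on }\cF_\gamma\text{ and on }\gamma\cdot\cD_G\text{ if }j<-\pair{\mu}{\gamma},\\
(e^\mu)_{[j]}\text{ is bijective on }\cF_\gamma\text{ if }j=-\pair{\mu}{\gamma}.
\end{gathered}
\end{equation}

\subsection{Reminders on quantum Hamiltonian reduction}

Let $\Lambda$ be the vertex superalgebra of ghosts $\varphi_\alpha,\varphi^*_\alpha$ attached to $\mathrm{Lie}(N)$. For a module $P$ over the currents $e_\alpha^L$, the space $H^*_{DS}(P)$ is the cohomology of $P\otimes\Lambda$ for the differential $\mathrm{d}=\mathrm{d}^{st}+\sum_i(\varphi^*_{\alpha_i})_{(0)}$ (see \cite[Chapter 15]{FBZ04}). In other words, $\mathrm{d}$ is obtained from the semi-infinite differential $\mathrm{d}^{st}$ by replacing each $e_i^L(z)$ by $e_i^L(z)+1$. For a torus, $H^*_{DS}$ is the identity functor. The following theorem lists the results that we quote.

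\begin{theorem}
\label{thm known}
Let $G$ be simple and $k\notin\Q$.
\begin{itemize}
\item[(a)] \cite[\S30]{KL94} The Weyl modules $V_\mu^{\kappa^*}$ are simple, and every integrable module of level $\kappa^*$ is a direct sum of them.
\item[(b)] \cite{AG02,Zhu08} We have $\cD_G=\bigoplus_{\mu\in X^*(T)_+}V_\mu^\kappa\otimes V_{\mu^*}^{\kappa^*}$. The sum $\omega$ of the two Sugawara vectors is a conformal vector, and it defines the grading by degree. The last assertion also holds for a torus.
\item[(c)] \cite{FBZ04,AF19} The cohomology $H^*_{DS}(V_\mu^\kappa)$ is concentrated in degree $0$. Its lowest conformal weight space is the line spanned by the class of the highest weight vector. For $\mu=0$ it has no vector of conformal weight $1$.
\item[(d)] \cite[\S6]{Ara18}, \cite[\S9]{AM21} The vertex algebra $\cW$ is simple.
\item[(e)] \cite{FF90}, \cite[\S3.1]{AF19} The vertex algebra $\cD_N$ is a $\beta\gamma$-system, and the cohomology of $(\cD_N\otimes\Lambda,\mathrm{d}^{st})$ is $\C\vac$.
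\end{itemize}
\end{theorem}

It is enough to know (d) for simply connected groups, because taking invariants under a finite central subgroup preserves simplicity.

The conformal vector of $\cW$ is the class of $\omega+\partial\check\rho^L$ plus a ghost term, and we denote its modes by $L_n$. The functions $u\in R$ are cocycles and define elements of $\cW$. By (b) and (c),
\begin{equation}
\label{eq PW}
\cW=\bigoplus_{\mu\in X^*(T)_+}\cW_\mu,\qquad \cW_\mu=H^0_{DS}(V_\mu^\kappa)\otimes V_{\mu^*}^{\kappa^*}.
\end{equation}
The conformal weights of $\cW_\mu$ lie in $-\pair{\mu}{\check\rho}+\Z_{\geq0}$, and its lowest weight space is $R_\mu$.

\section{Restriction to the big cell}
\label{sec cell}

In this section $G$ is simple. Let $\cD_X$ be the vertex algebra obtained by replacing $\cO(\jet G)$ with $\cO(\jet X)$ in the construction of $\cD_G$. For regular dominant $\lambda$, passing to associated graded algebras shows that
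\begin{equation}
\label{eq DX}
\cD_X=\cD_G[s^{-1}],\qquad s=(\Delta_\lambda)_{(-1)} .
\end{equation}
The operators $\omega_{(0)}-\partial$ and $\omega_{(1)}-\deg$ commute with $s$ and vanish on $\cD_G$. So $\omega$ is still a conformal vector of $\cD_X$.

Write $X=B_-\times N$. The currents $\bm^R$ and the functions on $B_-$ commute with the currents $e_\alpha^L$ and the functions on $N$. We obtain a morphism
\begin{equation}
\label{eq product}
\cB\otimes\cD_N\longrightarrow\cD_X .
\end{equation}
It is an isomorphism, since on associated graded algebras it comes from $T^*X=T^*B_-\times T^*N$. The grading by $T$-weight and the spectral flow \eqref{eq flow} respect this decomposition, with $T$ acting on $N$ by conjugation.

By Theorem \ref{thm known}(e), $\cB$ is the cohomology of $(\cD_X\otimes\Lambda,\mathrm{d}^{st})$. The sum of $\omega$ and of the conformal vector of $\Lambda$ that gives weights $1$ and $0$ to $\varphi_\alpha$ and $\varphi_\alpha^*$ is closed for $\mathrm{d}^{st}$, since $N$ is unimodular. Therefore \emph{$\cB$ has a conformal vector that defines its grading by degree}. We denote the corresponding grading operator by $\ell_0$, to distinguish it from $L_0$.

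Let $\eta_i\in\cD_N$ be the right current of the group $N$ attached to $e_i$. It commutes with the $e_\alpha^L$, so it is a cocycle.

\begin{lemma}
\label{lem N}
For $\gamma\in X_*(T)_+$, the space $H^*_{DS}(\gamma\cdot\cD_N)$ is one-dimensional and lies in degree $2\rho(\gamma)$. In $H^*_{DS}(\cD_N)=\C$, the class of $\eta_i$ is $1$.
\end{lemma}

\begin{proof}
Let $y_i:N\to\C$ be the additive character whose differential takes the value $1$ on $e_i$ and $0$ on the other root vectors. It has $T$-weight $-\alpha_i$. On $\gamma\cdot\cD_N$, the mode $(y_i)_{(0)}$ therefore acts as the untwisted mode of index $\pair{\alpha_i}{\gamma}\geq0$, which is locally nilpotent. Hence $\theta=\exp(\sum_i(y_i)_{(0)})$ is defined on $\gamma\cdot\cD_N$. Conjugation by $\theta$ subtracts $1$ from each $e_i^L(z)$ and fixes the other $e_\alpha^L(z)$, so $\theta\,\mathrm{d}\,\theta^{-1}=\mathrm{d}^{st}$.

For $\mathrm{d}^{st}$, the spectral flow is undone by shifting the modes of $\varphi_\alpha$ and $\varphi_\alpha^*$ by $\pm\pair{\alpha}{\gamma}$. The shifted ghosts have a vacuum vector, namely
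$$
\prod_{\alpha>0}\ \prod_{n=1}^{\pair{\alpha}{\gamma}}(\varphi^*_\alpha)_{(-n)}\vac ,
$$
whose cohomological degree is $2\rho(\gamma)$. The first assertion now follows from Theorem \ref{thm known}(e). For $\gamma=0$ we have $\theta\eta_i=\eta_i+\vac$. Since $\eta_i$ has degree $1$, it is exact for $\mathrm{d}^{st}$, and the second assertion follows.
\end{proof}

It follows that $H^*_{DS}(\cD_X)=\cB$. The inclusion $\cD_G\subset\cD_X$ thus induces a morphism $\cW\to\cB$, which is injective by Theorem \ref{thm known}(d). From now on we regard
$$
\cW\subset\cB .
$$
This inclusion is the identity on $\bm^R$, and it restricts each $u\in R$ to $B_-$. Every $\cF_\gamma$ becomes a $\cW$-module. By \eqref{eq product} and Lemma \ref{lem N}, for dominant $\gamma$ we have
\begin{equation}
\label{eq F}
H^*_{DS}(\gamma\cdot\cD_X)=H^{2\rho(\gamma)}_{DS}(\gamma\cdot\cD_X)\simeq\cF_\gamma .
\end{equation}

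\begin{proposition}
\label{prop F}
Let $\gamma\in X_*(T)$ and put $h(\gamma)=\frac k2(\gamma,\gamma+2\check\rho)$.
\begin{itemize}
\item[(a)] If $\gamma$ is dominant, then $L_0$ acts semisimply on $\cF_\gamma$ and on $H^*_{DS}(\gamma\cdot\cD_G)$, with eigenvalues in $h(\gamma)+\Q$.
\item[(b)] If $\gamma$ is not dominant, then $\cF_\gamma$ has no nonzero $\cW$-submodule that belongs to $\cC$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Spectral flow replaces $\omega_{(1)}$ by $\omega_{(1)}-\gamma^L_{(0)}+\frac k2(\gamma,\gamma)$, and $\check\rho^L_{(0)}$ by $\check\rho^L_{(0)}-k(\gamma,\check\rho)$. On the complexes attached to $\gamma\cdot\cD_X$ and $\gamma\cdot\cD_G$, the operator $L_0$ is therefore
$$
h(\gamma)+\omega_{(1)}-(\gamma+\check\rho)^L_{(0)}+(\text{ghost term})
$$
in terms of untwisted modes. The last three terms commute and are semisimple with rational eigenvalues. We conclude by \eqref{eq F}.

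(b) For $b\in B_-$ we have $\mathrm{Ad}(b^{-1})e_i\in e^{-\alpha_i}(b)e_i+\bm$. So $e_i^R$ and $e^{-\alpha_i}\otimes\eta_i$ act in the same way on the functions on $N$. Both commute with the $e_\alpha^L$. Their difference $\xi_i$ thus commutes with $\cD_N$, whose center is $\C$, and so it lies in $\cB$. It has $T$-weight zero. By Lemma \ref{lem N}, the element $e_i^R$ of $\cW$ is equal in $\cB$ to
$$
e_i^R=\xi_i+e^{-\alpha_i}.
$$
Choose $i$ with $\pair{\alpha_i}{\gamma}<0$, and take zero modes on $\cF_\gamma$. The first term preserves the $T$-weight. The second lowers it by $\alpha_i$, and it acts as the untwisted mode of negative index $\pair{\alpha_i}{\gamma}$, which is injective by (D3). Looking at a component of lowest $T$-weight, we see that $(e_i^R)_{(0)}$ is injective on $\cF_\gamma$. But this operator is locally nilpotent on every object of $\cC$.
\end{proof}

\section{Kashiwara's lemma and the case of an algebraic torus}
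\label{sec torus}

In this section $G$ is a torus or a simple group. For a torus we have $\cW=\cB=\cD_T$, and $\ell_0$ is provided by Theorem \ref{thm known}(b).

\begin{lemma}
\label{lem Kashiwara}
The vertex algebra $\cB$ is simple. Let $P$ be an integrable $\cB$-module on which $f_{(n)}$ is locally nilpotent for all $f\in\cO(B_-)$ and $n\geq0$. Then $P$ is a direct sum of copies of $\cB$.
\end{lemma}

\begin{proof}
The hypotheses on $P$ pass to subquotients, and they hold for $\cB$. Let $\Omega(P)$ be the space of vectors killed by the $f_{(n)}$ with $n\geq0$ and by the $x^R_{(n)}$ with $n>0$.

Suppose that $P\neq0$. The $f_{(n)}$ commute and are locally nilpotent. For $f$ in a finite set of generators of $\cO(B_-)$, only finitely many of them act nontrivially on a given vector. They therefore have a nonzero common kernel. It is stable under $\bm[[t]]$ by \eqref{eq Leibniz}, so $\Omega(P)\neq0$ by integrability.

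The modes $f_{(-1)}$ and $x^R_{(0)}$ make $\Omega(P)$ a $B_-$-equivariant $\cO(B_-)$-module. Since $B_-$ acts simply transitively on itself,
\begin{equation}
\label{eq Omega}
\Omega(P)=\cO(B_-)\otimes\Omega(P)^{B_-}.
\end{equation}
A vector of $\Omega(P)^{B_-}$ is killed by the nonnegative modes of the generators of $\cB$. It is therefore the image of $\vac$ under a morphism $\cB\to P$ \cite[\S4.7]{LL04}. If $P\subset\cB$, such a vector has degree $0$ and so lies in $\cO(B_-)^{B_-}=\C\vac$. This shows that $\cB$ is simple. In general, it shows that every nonzero subquotient of $P$ contains a copy of $\cB$.

Consider the largest submodule of $P$ on which $\ell_0$ is locally finite with eigenvalues in $\Z_{\geq0}$. The quotient contains no copy of $\cB$, so this submodule is $P$. The generalized $0$-eigenspace of $\ell_0$ is then contained in $\Omega(P)$. By \eqref{eq Omega}, it is contained in the sum $P'$ of all copies of $\cB$ in $P$. Thus $\ell_0$ does not have the eigenvalue $0$ on $P/P'$, and $P/P'=0$.
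\end{proof}

\begin{proposition}
\label{prop B}
Let $P$ be an integrable $\cB$-module on which $f_{(n)}$ is locally nilpotent for all $f\in\cO(N_-)$ and $n\geq0$. Then $P$ is a direct sum of modules $\cF_\gamma$ with $\gamma\in X_*(T)$. These modules are simple and pairwise non-isomorphic.
\end{proposition}

\begin{proof}
The last assertion follows from Lemma \ref{lem Kashiwara} and \eqref{eq poles}. Let $P_\gamma$ be the set of vectors on which $(e^\mu)_{[j]}$ is nilpotent for all $\mu$ and all $j<-\pair{\mu}{\gamma}$. It is a submodule by (D2). The algebra $\cO(B_-)$ is generated by $\cO(N_-)$ and the $e^\mu$, so Lemma \ref{lem Kashiwara} applies to $(-\gamma)\cdot P_\gamma$. Hence $P_\gamma$ is a sum of copies of $\cF_\gamma$, and it remains to show that $P=\sum_\gamma P_\gamma$.

Let $p\in P$, and let $A$ be the quotient of the commutative algebra generated by the modes of all functions by the annihilator of $p$. Then $\mu\mapsto e^\mu(z)$ is a group morphism from $X^*(T)$ to $A((z))^\times$. Modulo a prime ideal $\mathfrak p$ of $A$, the valuation of $e^\mu(z)$ is additive in $\mu$. It is therefore $-\pair{\mu}{\gamma(\mathfrak p)}$ for a unique $\gamma(\mathfrak p)\in X_*(T)$.

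The valuations of $e^{\mu}(z)$ and $e^{-\mu}(z)$ are bounded below independently of $\mathfrak p$, so $\gamma(\mathfrak p)$ takes finitely many values. The condition $\gamma(\mathfrak p)=\gamma$ is closed, since it says that $\mathfrak p$ contains all the $(e^\mu)_{[j]}$ with $j<-\pair{\mu}{\gamma}$. So $A$ is a finite product of rings $A_\gamma$, and these coefficients are nilpotent in $A_\gamma$. The corresponding idempotents split $p$ into vectors of the $P_\gamma$.
\end{proof}

When $G$ is a torus, the group $N_-$ is trivial and the hypothesis on $\cO(N_-)$ is empty. We obtain:

\begin{theorem}
\label{thm torus}
Theorem \ref{thm main} holds for a torus, with $M_\gamma=\cF_\gamma$.
\end{theorem}

Here, and again for simple groups, the equivalence follows from the classification. Indeed each $M_\gamma$ is simple of countable dimension, so that $\mathrm{End}(M_\gamma)=\C$. Both categories are then equivalent to that of $X_*(T)_+$-graded vector spaces.

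\section{Localizing modules on $\cW$}
\label{sec loc}

From now on $G$ is simple. Let $\lambda$ be a regular dominant character and $d\in\Z$. We say that a $\cW$-module is \emph{$(\lambda,d)$-bounded} if $u_{[j]}$ acts locally nilpotently on it for all $u\in R_\lambda$ and $j<-d$.

\begin{proposition}
\label{prop loc}
Let $M\in\cC$ be $(\lambda,d)$-bounded, and put $s=(\Delta_\lambda)_{[-d]}$. Then $M[s^{-1}]$ is a $\cB$-module, and the natural map $\phi:M\to M[s^{-1}]$ is a morphism of $\cW$-modules. Moreover $M[s^{-1}]$ is a direct sum of modules $\cF_\gamma$ with $\gamma$ dominant and $\pair{\lambda}{\gamma}=d$.
\end{proposition}

\begin{proof}
Write $\Delta=\Delta_\lambda$ and $P=M[s^{-1}]$. We first construct the $\cB$-module structure. The modes of $R$ commute with $s$, so they act on $P$. For $x\in\bm$, equation \eqref{eq Leibniz} gives
\begin{equation}
\label{eq xDelta}
[x^R_{(n)},\Delta_{[j]}]=-\lambda(x)\Delta_{[j-n]} .
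\end{equation}
As for ordinary differential operators, these currents act on $P$ by the Leibniz rule
$$
x^R_{(n)}s^{-r}m=s^{-r}x^R_{(n)}m+r\lambda(x)s^{-r-1}\Delta_{[-d-n]}m .
$$
This action is smooth and satisfies the same commutation relations as on $M$.

For $p\in P$, let $A$ be the quotient of the algebra generated by $s^{-1}$ and the modes of $R$ by the annihilator of $p$. In $A((z))$, the series $z^d\Delta(z)$ is the sum of a unit of $A[[z]]$ and of finitely many nilpotent terms. So $\Delta(z)$ is invertible, and the fields $u(z)$ extend to all functions in $R[\Delta^{-1}]=\cO(B_-)$. Relation \eqref{eq Leibniz} for $\Delta^{-1}$ follows from the one for $\Delta$. By (D1), $P$ is a $\cB$-module.

We now check the hypotheses of Proposition \ref{prop B}. The zero modes integrate to $B_-$, because $s$ is an eigenvector for them. By \eqref{eq xDelta}, commuting $l$ positive modes with $s^{-r}$ gives a combination of monomials
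$$
s^{-r-q}\Delta_{[-d-n_1]}\cdots\Delta_{[-d-n_q]},\qquad n_i\geq1,\quad n_1+\dots+n_q\geq l .
$$
For large $l$ these kill any given vector of $M$, since $M$ is $(\lambda,d)$-bounded. As $M$ is integrable, so is $P$. Next, for $u\in R_\lambda$ the series $u(z)\Delta(z)^{-1}$ has no pole modulo the nilradical of $A$. The same then holds for all functions on $N_-$, by \S\ref{sec groups}. Hence $P$ is a direct sum of modules $\cF_\gamma$. The first coefficient of $\Delta(z)$ that is not locally nilpotent is $s$, so \eqref{eq poles} gives $\pair{\lambda}{\gamma}=d$.

We turn to the $\cW$-linearity of $\phi$. For $a\in\cW$, consider
$$
D(a)=a(z)\circ\phi-\phi\circ a(z):M\longrightarrow P((z)).
$$
The elements $a$ with $D(a)=0$ form a vertex subalgebra. It contains the subalgebra $\cW'$ generated by $R$ and $\bm^R$. Every $b\in\cB$ satisfies $\Delta_{(-1)}^rb\in\cW'$ for large $r$. Indeed this is true on $\cO(\jet B_-)$, and by \eqref{eq xDelta} the property is stable under the currents.

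We show that $D(a)=0$ by induction on the order of $a$ in $\cB$. For $n\geq0$ the element $\Delta_{(n)}a$ has smaller order, so $D(\Delta_{(n)}a)=0$. By the commutator formula, $D(a)$ commutes with all the modes of $\Delta$. The formula for a normally ordered product then gives $D(\Delta_{(-1)}a)=\Delta(z)D(a)$. Since $\Delta_{(-1)}$ preserves the order, we can iterate, and for large $r$ we get
$$
\Delta(z)^rD(a)=D(\Delta_{(-1)}^ra)=0 .
$$
Fix $m\in M$. The coefficients of $D(a)m$ lie in the subspace of $P$ killed by every polynomial in the modes of $\Delta$ that kills $m$. On this subspace, the coefficients of $\Delta(z)$ that precede $s$ are nilpotent and almost all zero, while $s$ is invertible. So $\Delta(z)$ is invertible there, and $D(a)m=0$.

Finally, $P=\bigcup_r s^{-r}\phi(M)$, so $M$ has a nonzero image in each summand $\cF_\gamma$. By Proposition \ref{prop F}(b), $\gamma$ is dominant.
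\end{proof}

\section{The case of a simple group}
\label{sec simple}

\subsection{The filtration by poles}

For $M\in\cC$ and $d\in\Z$, let $M_{\leq d}$ be the set of vectors on which $u_{[j]}$ is nilpotent for all $u\in R_{2\rho}$ and $j<-d$. By (D2) it is a submodule. Since $R_{2\rho}$ is finite dimensional, $M=\bigcup_dM_{\leq d}$.

\begin{proposition}
\label{prop filtration}
Let $M\in\cC$. Each quotient $M_{\leq d}/M_{\leq d-1}$ embeds in a direct sum of modules $\cF_\gamma$ with $\gamma$ dominant, and $M_{\leq d}=0$ for $d\ll0$.
\end{proposition}

The second assertion says that a module cannot be concentrated on the boundary of $G/N$ in its affine closure. We deduce it from the lemma below, whose proof adapts an argument from the theory of invariant bilinear forms \cite{Li94}. Both proofs use a case of the Borcherds identity. If $m$ is a vector of a $\cW$-module that is killed by $t\g[[t]]$, then for $x\in\g$ and $a\in\cW$,
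\begin{equation}
\label{eq Borcherds}
(x^R_{(n)}a)(z)m=\sum_{j\geq0}\binom nj(-z)^jx^R_{(n-j)}a(z)m-(-z)^na(z)x^R_{(0)}m .
\end{equation}

\begin{lemma}
\label{lem vacuum}
There exist $a,u\in R_{2\rho}$ and $q\geq0$ such that $\vac$ lies in the $V^{\kappa^*}(\g)$-submodule of $\cW$ generated by $(\partial^qa)_{(-1)}u$.
\end{lemma}

\begin{proof}
Let $\varepsilon:\cW\to\C$ be the coefficient of $\vac$ in the decomposition by \eqref{eq PW} and by conformal weight. It vanishes on the image of $x^R_{(n)}$ for $n\leq0$. It also vanishes on the image of $L_1$, because the part of $\cW_0$ of conformal weight $1$ is $\g^R$.

Since $\cW$ is simple, it is spanned by the $a_{(n)}u$ with $a\in\cW$ and $u\in R_{2\rho}$. So $\varepsilon(a(z)u)\neq0$ for some such pair. For $n\leq0$, equation \eqref{eq Borcherds} gives
$$
\varepsilon\big((x^R_{(n)}a)(z)u\big)=-(-z)^n\,\varepsilon\big(a(z)x^R_{(0)}u\big).
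$$
The case $n<0$ allows us to take $a$ in $H^0_{DS}(V_\mu^\kappa)\otimes V_{\mu^*}$ for some $\mu$. The case $n=0$ says that the pairing between $V_{\mu^*}$ and $R_{2\rho}$ is invariant. As $R_{2\rho}$ is self-dual, this forces $\mu=2\rho$.

Choose such a pair with $a\in\cW_{2\rho}$ homogeneous of smallest possible conformal weight $w$. Let $\delta=-\pair{2\rho}{\check\rho}$ be the conformal weight of $u$. Then $\varepsilon(a(z)u)=cz^{-w-\delta}$ with $c\neq0$. We have $L_1u=0$ and
$$
[L_1,a(z)]=(z^2\partial_z+2wz)a(z)+(L_1a)(z).
$$
Apply this to $u$ and evaluate $\varepsilon$. The left side gives $0$, and so does the last term, by minimality. Hence $(w-\delta)c=0$, so that $w=\delta$ and $a\in R_{2\rho}$.

Put $q=-2\delta$. The vector $(\partial^qa)_{(-1)}u$ has conformal weight $0$, and its component in $\cW_0$ is $q!\,c\vac$. The $\cW_\mu$ are the isotypic components of the semisimple $V^{\kappa^*}(\g)$-module $\cW$. This component therefore lies in the submodule generated by the vector.
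\end{proof}

\begin{proof}[Proof of Proposition \ref{prop filtration}]
Apply Proposition \ref{prop loc} to $M_{\leq d}$, with $\lambda=2\rho$. The kernel of $\phi$ is the largest subspace of $M_{\leq d}$ on which $s$ is locally nilpotent, so it contains $M_{\leq d-1}$. It is a submodule, hence stable under $G$, and so all the conjugates of $s$ under $G$ are locally nilpotent on it. These conjugates commute. They span the space of the $u_{[-d]}$ with $u\in R_{2\rho}$, because $R_{2\rho}$ is a simple $G$-module. So the kernel is $M_{\leq d-1}$, which proves the first assertion.

Suppose now that $M_{\leq d}\neq0$. As in the proof of Lemma \ref{lem Kashiwara}, the $u_{[j]}$ with $u\in R_{2\rho}$ and $j<-d$ have a nonzero common kernel, and it is stable under $\g[[t]]$. Let $K\neq0$ be the subspace of this kernel killed by $t\g[[t]]$. It is stable under $\g$.

The field attached to the vector of Lemma \ref{lem vacuum} is $(\partial_z^qa(z))u(z)$, and it maps $K$ to $z^{-2d-q}M[[z]]$. By \eqref{eq Borcherds}, if $b\in\cW$ and $b(z)K\subset z^rM[[z]]$, then $(x^R_{(n)}b)(z)K\subset z^{r-|n|}M[[z]]$. Lemma \ref{lem vacuum} thus provides a constant $C$, independent of $d$, such that the field of $\vac$ maps $K$ to $z^{-2d-C}M[[z]]$. This field is the identity, so $2d+C\geq0$.
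\end{proof}

\subsection{Separating the cocharacters}

By Propositions \ref{prop filtration} and \ref{prop F}(a), $L_0$ is locally finite on every object of $\cC$. The conformal weights of $\cW$ are rational. Hence
$$
\cC=\prod_{c\in\C/\Q}\cC_c ,
$$
where $\cC_c$ consists of the modules on which all eigenvalues of $L_0$ lie in $c$. Fix $c$, and let
$$
\Gamma=\{\gamma\in X_*(T)_+\mid h(\gamma)\in c\}.
$$
For $M\in\cC_c$, only the $\cF_\gamma$ with $\gamma\in\Gamma$ are needed in Proposition \ref{prop filtration}.

We have $h(\gamma)=\frac k2(|\gamma+\check\rho|^2-|\check\rho|^2)$, where the squared lengths are rational and $k$ is not. So the points $\gamma+\check\rho$ with $\gamma\in\Gamma$ lie on one sphere centered at the origin. In particular $\Gamma$ is finite. For $\gamma\in\Gamma$, let $\lambda_\gamma\in X^*(T)$ be a positive multiple of $(\gamma+\check\rho,\,\cdot\,)$. It is regular dominant. Set
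$$
d_\gamma=\pair{\lambda_\gamma}{\gamma},\qquad s_\gamma=(\Delta_{\lambda_\gamma})_{[-d_\gamma]} .
$$
The Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq sphere}
\pair{\lambda_\gamma}{\gamma'}<d_\gamma\qquad\text{for all }\gamma'\in\Gamma\setminus\{\gamma\}.
\end{equation}
In view of \eqref{eq poles}, the operator $s_\gamma$ is bijective on $\cF_\gamma$. For every other $\gamma'\in\Gamma$, it is locally nilpotent on $\cF_{\gamma'}$ and on $\gamma'\cdot\cD_G$.

\begin{lemma}
\label{lem separation}
Let $M\in\cC_c$. For each $\gamma\in\Gamma$, the localization $M[s_\gamma^{-1}]$ is a direct sum of copies of $\cF_\gamma$. The morphism of $\cW$-modules
$$
M\longrightarrow\bigoplus_{\gamma\in\Gamma}M[s_\gamma^{-1}]
$$
is injective.
\end{lemma}

\begin{proof}
By \eqref{eq poles} and \eqref{eq sphere}, every $\cF_{\gamma'}$ with $\gamma'\in\Gamma$ is $(\lambda_\gamma,d_\gamma)$-bounded. By Proposition \ref{prop filtration}, so is $M$, and Proposition \ref{prop loc} applies. Each summand $\cF_{\gamma'}$ of $M[s_\gamma^{-1}]$ has $\gamma'$ dominant and receives a nonzero morphism from $M$, so $\gamma'\in\Gamma$. It also satisfies $\pair{\lambda_\gamma}{\gamma'}=d_\gamma$, so $\gamma'=\gamma$ by \eqref{eq sphere}.

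The kernel of the displayed morphism is an object of $\cC_c$ on which every $s_\gamma$ is locally nilpotent. If it were nonzero, the first nonzero step of its filtration would have a nonzero image in some $\cF_\gamma$ with $\gamma\in\Gamma$. This is impossible, since $s_\gamma$ is injective on $\cF_\gamma$.
\end{proof}

\subsection{Proof of the fundamental local equivalence}

\begin{theorem}
\label{thm simple}
Theorem \ref{thm main} holds for every simple group. Moreover, for dominant $\gamma$, the module $M_\gamma$ is the only nonzero $\cW$-submodule of $\cF_\gamma$ that belongs to $\cC$.
\end{theorem}

\begin{proof}
Let $\gamma$ be dominant. Let $c$ be the class of $h(\gamma)$, so that $\gamma\in\Gamma$.

We first show that a nonzero submodule $E\subset\cF_\gamma$ belonging to $\cC$ is simple. Let $E'\subset E$ be a nonzero submodule. The subspace $E'[s_\gamma^{-1}]$ of $\cF_\gamma$ is stable under the modes of $\bm^R$ and $R$, and under $s_\gamma^{-1}$. As in the proof of Proposition \ref{prop loc}, it is then stable under the modes of $\Delta_{\lambda_\gamma}^{-1}$. It is thus a $\cB$-submodule, and so it equals $\cF_\gamma$. Consequently $s_\gamma$ is locally nilpotent on $E/E'$. So are the other $s_{\gamma'}$, since they are locally nilpotent on $\cF_\gamma$. Lemma \ref{lem separation} gives $E/E'=0$. Applying this to the sum of two such submodules, we see that there is at most one.

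Next, consider $H^i=H^i_{DS}(\gamma\cdot\cD_G)$. Spectral flow does not change the currents $x^R$, so $H^i$ is integrable. It lies in $\cC_c$ by Proposition \ref{prop F}(a). The $s_{\gamma'}$ with $\gamma'\neq\gamma$ are locally nilpotent on it, so $H^i$ embeds in $H^i[s_\gamma^{-1}]$ by Lemma \ref{lem separation}. On $\gamma\cdot\cD_G$, the operator $s_\gamma$ is the untwisted mode $(\Delta_{\lambda_\gamma})_{(-1)}$, and it commutes with $\mathrm{d}$. Since localization is exact, \eqref{eq DX} gives
$$
H^i[s_\gamma^{-1}]=H^i_{DS}(\gamma\cdot\cD_X).
$$
By \eqref{eq F}, we get $H^i=0$ for $i\neq2\rho(\gamma)$, and $M_\gamma$ is a nonzero submodule of $\cF_\gamma$. By the previous paragraph, $M_\gamma$ is simple and is the only nonzero submodule of $\cF_\gamma$ in $\cC$. Two of these modules with different cocharacters are distinguished by the class $c$ or by the action of $s_\gamma$.

Finally, let $M\in\cC_c$, for any $c$. By Lemma \ref{lem separation}, $M$ embeds in a direct sum of modules $\cF_\gamma$ with $\gamma\in\Gamma$. Its projection to each summand belongs to $\cC$, and so lies in $M_\gamma$. Thus $M$ is a submodule of a direct sum of simple modules $M_\gamma$, and it is itself such a direct sum. The equivalence with $\check G\mathrm{-Mod}$ follows as explained after Theorem \ref{thm torus}.
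\end{proof}

\section{Further perspectives}

Simon's conjecture concerns all reductive groups, and we have only treated tori and simple groups. When $\g$ has several simple factors, their irrational levels may satisfy rational relations. The class of $h(\gamma)$ modulo $\Q$ then need not confine $\gamma+\check\rho$ to a sphere, and \eqref{eq sphere} would have to be replaced by an argument involving the conformal vector of each factor. At rational levels, all the numbers $h(\gamma)$ are rational and the separation step fails for the same reason. It would be interesting to know whether the filtration by poles can be used to compute extensions in that case.

\begin{thebibliography}{MSV99}

\bibitem[ACL19]{ACL19} T.~Arakawa, T.~Creutzig, A.~Linshaw, \emph{$W$-algebras as coset vertex algebras}, Invent. Math. 218 (2019).

\bibitem[ADS26]{ADS26} T.~Arakawa, X.~Dai, B.~Song, \emph{Faithful localization of vertex algebra modules}, arXiv:2610.34953.

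\bibitem[AF19]{AF19} T.~Arakawa, E.~Frenkel, \emph{Quantum Langlands duality of representations of $\mathcal W$-algebras}, Compos. Math. 155 (2019).

\bibitem[AG02]{AG02} S.~Arkhipov, D.~Gaitsgory, \emph{Differential operators on the loop group via chiral algebras}, Int. Math. Res. Not. (2002), arXiv:math/0009007.

\bibitem[AM21]{AM21} T.~Arakawa, A.~Moreau, \emph{Arc spaces and chiral symplectic cores}, Publ. Res. Inst. Math. Sci. 57 (2021).

\bibitem[Ara18]{Ara18} T.~Arakawa, \emph{Chiral algebras of class $\mathcal S$ and Moore--Tachikawa varieties}, arXiv:1811.01577.

\bibitem[BN22]{BN22} C.~Beem, S.~Nair, \emph{Free field realisation and the chiral universal centraliser}, arXiv:2208.09343.

\bibitem[Bor01]{Bor01} L.~Borisov, \emph{Vertex algebras and mirror symmetry}, Comm. Math. Phys. 215 (2001).

\bibitem[CDN26]{CDN26} T.~Creutzig, G.~Dhillon, S.~Nakatsuka, \emph{The Kazhdan--Lusztig category of $\mathcal W$-algebras of simply-laced Lie algebras at irrational levels}, arXiv:2603.04667.

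\bibitem[Che10]{Che10} D.~Chebotarov, \emph{Half-integrable modules over algebras of twisted chiral differential operators}, arXiv:1010.3776.

\bibitem[CN23]{CN23} T.~Creutzig, S.~Nakatsuka, \emph{Cosets from equivariant $\mathcal W$-algebras}, Represent. Theory 27 (2023).

\bibitem[DL26]{DL26} G.~Dhillon, I.~Losev, \emph{Affine Harish-Chandra center in positive characteristic}, arXiv:2609.23560.

\bibitem[FBZ04]{FBZ04} E.~Frenkel, D.~Ben-Zvi, \emph{Vertex algebras and algebraic curves}, second edition, Amer. Math. Soc., 2004.

\bibitem[FF90]{FF90} B.~Feigin, E.~Frenkel, \emph{Affine Kac--Moody algebras and semi-infinite flag manifolds}, Comm. Math. Phys. 128 (1990).

\bibitem[FGV01]{FGV01} E.~Frenkel, D.~Gaitsgory, K.~Vilonen, \emph{Whittaker patterns in the geometry of moduli spaces of bundles on curves}, Ann. of Math. 153 (2001).

\bibitem[Fur23]{Fur23} S.~Furihata, \emph{On the Beem--Nair conjecture}, arXiv:2306.01962.

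\bibitem[Gai08]{Gai08} D.~Gaitsgory, \emph{Twisted Whittaker model and factorizable sheaves}, Selecta Math. 13 (2008).

\bibitem[GMS01]{GMS01} V.~Gorbounov, F.~Malikov, V.~Schechtman, \emph{On chiral differential operators over homogeneous spaces}, Int. J. Math. Math. Sci. 26 (2001).

\bibitem[KL94]{KL94} D.~Kazhdan, G.~Lusztig, \emph{Tensor structures arising from affine Lie algebras IV}, J. Amer. Math. Soc. 7 (1994).

\bibitem[Li94]{Li94} H.~Li, \emph{Symmetric invariant bilinear forms on vertex operator algebras}, J. Pure Appl. Algebra 96 (1994).

\bibitem[Li97]{Li97} H.~Li, \emph{The physics superselection principle in vertex operator algebra theory}, J. Algebra 196 (1997).

\bibitem[LL04]{LL04} J.~Lepowsky, H.~Li, \emph{Introduction to vertex operator algebras and their representations}, Birkh\"auser, 2004.

\bibitem[Los09]{Los09} I.~Losev, \emph{Proof of the Knop conjecture}, Ann. Inst. Fourier 59 (2009).

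\bibitem[Mor22]{Mor22} Y.~Moriwaki, \emph{Quantum coordinate ring in WZW model and affine vertex algebra extensions}, Selecta Math. 28 (2022).

\bibitem[MSV99]{MSV99} F.~Malikov, V.~Schechtman, A.~Vaintrob, \emph{Chiral de Rham complex}, Comm. Math. Phys. 204 (1999).

\bibitem[Ras21]{Ras21} S.~Raskin, \emph{$\mathcal W$-algebras and Whittaker categories}, Selecta Math. 27 (2021).

\bibitem[Sim25]{Sim25} D.~Simon, \emph{Representation theory of the principal equivariant affine $\mathcal W$-algebra and Langlands duality}, arXiv:2510.06990.

\bibitem[Zhu08]{Zhu08} M.~Zhu, \emph{Vertex operator algebras associated to modified regular representations of affine Lie algebras}, Adv. Math. 219 (2008).

\end{thebibliography}
\end{document}
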